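\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\IP}{IP}
\DeclareMathOperator{\rk}{rk}

\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathcal I}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]

\title{A Short Proof of the Transfinite Hindman Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beiglb\"ock and Towsner graded the conclusion of Hindman's Theorem by ordinals. For each countable $\alpha$ they computed a countable $\beta$ such that one color class is $\IP_\alpha$ whenever an $\IP_\beta$-set is finitely colored.

We prove their theorem, with the same bound, from three short lemmas about the ranks of sets. The argument works in every semigroup and assumes nothing beyond ordinal arithmetic.
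\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\N=\{1,2,\ldots\}$. For $\sigma\subseteq\N$, the sums of the non-empty finite subsets of $\sigma$ form the set $FS(\sigma)$. Our starting point is the following result of \cite{Hind74}.

\begin{theorem}[Hindman's Theorem]\label{Hindman}
If $\N$ is finitely colored, then $FS(\sigma)$ is monochromatic for some infinite $\sigma\subseteq\N$.
\end{theorem}

To build such a $\sigma$ inside a set $A$, one picks $a\in A$ and continues inside $A\cap(A-a)$. Beiglb\"ock and Towsner \cite{BT} use an ordinal to measure how long this can go on.

\begin{definition}\label{IPDef}
All subsets of $\N$ are $\IP_0$. A set $A$ is $\IP_{\alpha+1}$ when $A\cap(A-a)$ is $\IP_\alpha$ for some $a\in A$. It is $\IP_\lambda$, for a limit $\lambda$, when it is $\IP_\alpha$ for all $\alpha<\lambda$.
\end{definition}

Recall that an $\varepsilon$-number is an ordinal $\varepsilon$ with $\omega^\varepsilon=\varepsilon$. The ordinals below an $\varepsilon$-number are closed under addition, multiplication and exponentiation. Put $e(0)=0$, let $e(\alpha+1)$ be the least $\varepsilon$-number above $e(\alpha)$, and take suprema at limits. Thus $e(n+1)=\varepsilon_n$ for finite $n$, and $e(\alpha)=\varepsilon_\alpha$ for infinite $\alpha$. In particular $e(\alpha)$ is countable when $\alpha$ is.

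\begin{theorem}[Beiglb\"ock--Towsner]\label{Main}
For every ordinal $\alpha$, if an $\IP_{e(\alpha)}$-set is finitely colored, then one of the color classes is $\IP_\alpha$.
\end{theorem}

This is \cite[Theorem 1.3]{BT} with an explicit bound.\footnote{References to \cite{BT} use the numbering of the arXiv version.} The effective statement in that paper, \cite[Theorem 4.1]{BT}, is phrased in terms of trees. We prove it too, as Theorem \ref{TreeTheorem}, and check that its bound is exactly $e(\alpha)$.

Two proofs are given in \cite{BT}. One deduces the existence of a bound from Hindman's Theorem and $\Sigma^1_1$-boundedness, and does not compute it. The other, which is the only proof of an explicit bound that we know of, carries ordinals through Towsner's proof of Hindman's Theorem \cite{Tow12}. It takes eleven lemmas, two auxiliary notions of height for colored trees, and three auxiliary ordinal functions.

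The proof below takes three lemmas and about a page and a half. The saving has three sources. We work with sets, so that passing to a subsystem means passing to a subset and no trees have to be glued together. We induct on the ranks of the color classes, so that no monochromatic tree has to be extracted at the end. Most importantly, we never record the transfinite sequence of recolorings used in \cite{BT}. Progress is measured instead by the rank of a set of return times, which drops at each step because of a one-line inclusion.

In Section \ref{RankSection} we restate Theorem \ref{Main} as a bound on ranks in an arbitrary semigroup, and recover Hindman's Theorem from it. Section \ref{TreeSection} derives the version for trees. The bound itself is proved in Section \ref{ProofSection}, which does not depend on Section \ref{TreeSection}.

\section{Ranks of Sets}\label{RankSection}

Let $S$ be a semigroup. We write it additively but do not assume that it is commutative. For Theorem \ref{Main} the reader may take $S=\N$.

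\begin{definition}
For $A\subseteq S$ and $a\in S$ let
\[A_a:=\{x\in A\mid a+x\in A\}.\]
We call $A$ an \emph{$\IP_\alpha$-set} if for each $\beta<\alpha$ there is an $a\in A$ such that $A_a$ is an $\IP_\beta$-set. The \emph{rank} $\rk A$ is the largest $\alpha$ for which $A$ is $\IP_\alpha$, or $\infty$ if $A$ is $\IP_\alpha$ for all $\alpha$.
\end{definition}

Separating zero, successors and limits shows that this agrees with Definition \ref{IPDef} when $S=\N$. Only the empty set has rank $0$, and an immediate induction shows that rank is monotone under inclusion. By definition, $\rk A>\beta$ if and only if $\rk A_a\geq\beta$ for some $a\in A$. In particular, if $\rk A<\infty$, then $\rk A_a<\rk A$ for every $a\in A$. We also have $(A\cap B)_a=A_a\cap B_a$. These facts will be used without comment.

The set $(A_a)_b$ consists of those $x$ for which $x$, $a+x$, $b+x$ and $a+b+x$ all lie in $A$. Hence
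\begin{equation}\label{Key}
(A_a)_b\subseteq A_b\cap A_{a+b}.
\end{equation}

Here is the statement that we prove in Section \ref{ProofSection}.

\begin{theorem}\label{RankBound}
Let $\alpha\geq1$. If $Y\subseteq S$ is covered by finitely many sets of rank less than $\alpha$, then $\rk Y<e(\alpha)$.
\end{theorem}

For $S=\N$ this is the contrapositive of Theorem \ref{Main}, whose case $\alpha=0$ is trivial.

Call a finite or infinite sequence $a_1,a_2,\ldots$ a \emph{path in $A$} if $a_1\in A$, $a_2\in A_{a_1}$, $a_3\in(A_{a_1})_{a_2}$, and so on. Unfolding this, it says that $a_{i_1}+\cdots+a_{i_l}\in A$ whenever $i_1<\cdots<i_l$.

Hindman's Theorem now follows. Since $\N_a=\N$ for all $a$, we have $\rk\N=\infty$. By Theorem \ref{RankBound}, every finite coloring of $\N$ has a class of rank $\infty$. A set $A$ of rank $\infty$ has an element $a$ with $\rk A_a=\infty$, since otherwise the ordinals $\rk A_a$, $a\in A$, would be bounded. So this color class has an infinite path, and adding up consecutive blocks of terms makes the path strictly increasing.

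\section{Trees and Words}\label{TreeSection}

We recall the trees of \cite{BT}. For a finite $\sigma\subseteq\N$ let $\Sigma\sigma$ be the sum of its elements, with $\Sigma\emptyset=0$.

\begin{definition}
A \emph{tree} is a family $T$ of non-empty finite subsets of $\N$ that is closed under taking non-empty subsets, and $FS(T):=\bigcup_{\sigma\in T}FS(\sigma)$. Write $\sigma\prec\tau$ if $\tau\subseteq\sigma$ and $\max\sigma>\Sigma\tau$. For $\tau\in T\cup\{\emptyset\}$ let
\[h_T(\tau):=\sup\{h_T(\sigma)+1\mid\sigma\in T,\ \sigma\prec\tau\},\]
with value $\infty$ if $\prec$ is ill-founded below $\tau$. The \emph{height} of $T$ is $ht(T):=h_T(\emptyset)$.
\end{definition}

Unlike rank, height only counts summands that grow quickly. We keep track of this by applying Theorem \ref{RankBound} to a semigroup of words.

\begin{theorem}\label{TreeTheorem}
Let $T$ be a tree with $ht(T)\geq e(\alpha)$, and let $c$ be a finite coloring of $FS(T)$. Then some tree $T'$ with $ht(T')\geq\alpha$ has $FS(T')$ contained in a single color class.
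\end{theorem}
\begin{proof}
We may assume $\alpha\geq1$. Let $S$ be the semigroup of non-empty finite words over $\N$ under concatenation, and write $\Sigma w$ for the sum of the letters of $w$. For $\tau\in T\cup\{\emptyset\}$, let $Y(\tau)$ be the set of words $n_1\ldots n_k$ such that
\[\tau\cup\{n_1,\ldots,n_k\}\in T\quad\text{and}\quad n_j>\Sigma\tau+n_1+\cdots+n_{j-1}\text{ for all }j\leq k.\]
Suppose $\sigma\in T$ and $\sigma\prec\tau$, and let $n=\max\sigma$. Then $\tau\cup\{n\}\subseteq\sigma$ and $\Sigma\tau+n\leq\Sigma\sigma$, so the one-letter word $n$ lies in $Y(\tau)$ and $Y(\sigma)\subseteq Y(\tau)_n$. It follows by induction on $\gamma$ that $h_T(\tau)\geq\gamma$ implies $\rk Y(\tau)\geq\gamma$. In particular $Y:=Y(\emptyset)$ has rank at least $e(\alpha)$.

Each $w\in Y$ has $\Sigma w\in FS(T)$, so we may color $w$ by $c(\Sigma w)$. By Theorem \ref{RankBound}, some color class $C\subseteq Y$ has rank at least $\alpha$. Let $T'$ be the tree of all non-empty finite $\sigma$ with $FS(\sigma)\subseteq\{\Sigma w\mid w\in C\}$. Then $FS(T')$ is a monochromatic subset of $FS(T)$.

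Let $w_1,\ldots,w_k$ be a path in $C$, and put $\sigma_j=\{\Sigma w_1,\ldots,\Sigma w_j\}$ for $0\leq j\leq k$. The concatenation $w_1\ldots w_k$ lies in $Y$, so $\Sigma w_j>\Sigma w_1+\cdots+\Sigma w_{j-1}$ for each $j\geq1$. Thus $\sigma_j\in T'$ and $\sigma_j\prec\sigma_{j-1}$. Induction on $\gamma$, for all paths at once, now shows that $\rk\,(\cdots(C_{w_1})\cdots)_{w_k}\geq\gamma$ implies $h_{T'}(\sigma_k)\geq\gamma$. For the empty path this gives $ht(T')\geq\alpha$.
\end{proof}

The hypothesis of \cite[Theorem 4.1]{BT} is $ht(T)\geq f(\alpha,\alpha)$, where $f$ is defined by three nested recursions. Written out, they say that $f(\alpha,0)=0$, that $f$ is continuous at limits in its second argument, and that $f(\alpha,\gamma+1)=\sup_nt_n$, where
\[t_0=b:=f(\alpha,\gamma),\qquad t_{n+1}=\max\{b,2\}^{\omega^{t_n}}.\]
Since $t_1>b$ and $t_{n+1}\geq\omega^{t_n}$, this supremum is an $\varepsilon$-number above $b$. It is the least one, by closure under exponentiation. Hence $f(\alpha,\alpha)=e(\alpha)$, and Theorem \ref{TreeTheorem} is precisely the theorem of \cite{BT}.\footnote{The sample values of the auxiliary functions quoted in \cite{BT} are larger than the definitions yield. We follow the definitions; a larger $f$ would only weaken the statement.}

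\section{A Proof of the Rank Bound}\label{ProofSection}

The underlying strategy is that of \cite{Hind74}, \cite{Tow12} and \cite{BT}: refine the coloring by translates of itself, and use the resulting finite sums to eliminate a color. Lemma \ref{Split} is the analogue for sets of a remark about trees in \cite[Section 3]{BT}. Lemma \ref{Escape} is a ranked form of Baumgartner's lemma that finitely many translates of a large set cover a tail \cite{Baum74} (see \cite{Hub26} for a recent use), and is related to the first two lemmas of \cite[Section 4]{BT}. The main simplification is Lemma \ref{Return}. Its return sets resemble the sets $\{a\mid A-a\in p\}$ of the Galvin--Glazer proof (see \cite{HS12}, and \cite{Tow11} for a version by recursion along trees of finite sums), and its induction uses the familiar weighting of a finite list of ordinals by powers of $\omega$.

All sets in this section are subsets of $S$. Greek letters denote ordinals, never $\infty$, and ``IH'' stands for the inductive hypothesis.

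\begin{lemma}\label{Split}
If $\rk Y\geq\gamma+\delta$, then $D(Y):=\{a\in Y\mid\rk Y_a\geq\gamma\}$ has rank at least $\delta$.
\end{lemma}
\begin{proof}
Fix $\gamma$ and induct on $\delta$. Given $\eta<\delta$, choose $a\in Y$ with $\rk Y_a\geq\gamma+\eta$. Then $a\in D(Y)$, and $\rk D(Y_a)\geq\eta$ by IH. If $b\in D(Y_a)$, then $b$ and $a+b$ lie in $Y$, and by \eqref{Key} both lie in $D(Y)$. So $D(Y_a)\subseteq D(Y)_a$, and therefore $\rk D(Y)>\eta$.
\end{proof}

Next we show that finitely many translations suffice to move every point of a large set out of a given set of small rank.

\begin{lemma}\label{Escape}
Suppose $\rk W<\xi$ and $\rk Y\geq(\delta+1)\cdot\xi$. Then there are a finite $F\subseteq Y$ and a set $X\subseteq Y$ with $\rk X\geq\delta$ such that, for every $x\in X$,
\[F+x\subseteq Y\quad\text{and}\quad F+x\not\subseteq W.\]
\end{lemma}
\begin{proof}
Induct on $\xi$, and let $\eta=\rk W$. Since $\rk Y\geq(\delta+1)\cdot\eta+(\delta+1)$, Lemma \ref{Split} shows that
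\[D:=\{a\in Y\mid\rk Y_a\geq(\delta+1)\cdot\eta\}\]
has rank greater than $\delta$. If $D$ is disjoint from $W$, choose $a\in D$ with $\rk D_a\geq\delta$, and take $F=\{a\}$ and $X=D_a$.

Otherwise choose $a\in D\cap W$. Then $\rk W_a<\eta$, so IH applies to $W_a$ and $Y_a$ and yields sets $F',X\subseteq Y_a$. Let $F=F'\cup(a+F')\subseteq Y$. For any set $A$, the inclusions $F+x\subseteq A$ and $F'+x\subseteq A_a$ are equivalent. Taking $A=Y$ and $A=W$ shows that $F$ and $X$ are as required.
\end{proof}

Now fix a family $\I$ of sets that contains $\emptyset$ and is closed under subsets and finite unions. Suppose that all its members have rank less than $\theta$, where $\theta\geq2$.

\begin{definition}
The \emph{return set} of $Z$ is $R(Z):=\{a\in S\mid Z_a\notin\I\}$.
\end{definition}

If $(Z_a)_b\notin\I$, then by \eqref{Key} neither $Z_b$ nor $Z_{a+b}$ is in $\I$. In other words,
\begin{equation}\label{ReturnKey}
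R(Z_a)\subseteq R(Z)_a.
\end{equation}

\begin{lemma}\label{Return}
Suppose $Y\subseteq N\cup Z^1\cup\cdots\cup Z^n$, where $N\in\I$ and $\rk(Y\cap R(Z^i))\leq\xi_i$ for each $i$. Let $\nu=\omega^{\xi_1}+\cdots+\omega^{\xi_n}$. Then $\rk Y<\theta^{3^{\nu+1}}$.
\end{lemma}
\begin{proof}
We call $\nu$ the \emph{weight} of the cover and induct on it. If $n=0$, then $Y\in\I$ and we are done. Otherwise write $Z=Z^n$, $\mu=\omega^{\xi_1}+\cdots+\omega^{\xi_{n-1}}$ and $\delta=\theta^{3^\nu}$. By IH, any set with a cover of weight less than $\nu$ has rank less than $\delta$. This applies to $W:=Y\setminus Z$, which has a cover of weight $\mu$.

Suppose that $\rk Y\geq\theta^{3^{\nu+1}}=\delta^3$. As $\delta^3\geq(\delta+1)\cdot\delta$, Lemma \ref{Escape} with $\xi=\delta$ provides $F,X\subseteq Y$ with $F$ finite and $\rk X\geq\delta$. For each $x\in X$, the set $F+x$ is contained in $Y$ and meets $Z$. Hence
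\[X\subseteq Y_a\text{ for all }a\in F,\qquad\text{and}\qquad X\cap Z\subseteq\bigcup_{a\in F}Z_a.\]
So we obtain a cover of $X$ by replacing $Z$ with the sets $Z_a$, $a\in F$. Those with $a\notin R(Z)$ belong to $\I$, and we absorb them into $N$. For the others we have $a\in Y\cap R(Z)$, and \eqref{ReturnKey} gives
\[X\cap R(Z_a)\subseteq Y_a\cap R(Z)_a=(Y\cap R(Z))_a,\]
a set of rank less than $\xi_n$. The weight of the new cover is therefore $\mu$ plus finitely many terms $\omega^\eta$ with $\eta<\xi_n$, which is less than $\mu+\omega^{\xi_n}=\nu$. Thus $\rk X<\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RankBound}]
Induct on $\alpha$. If $\alpha=1$, then $Y$ is empty. If $\alpha$ is a limit, the finitely many ranks lie below some $\beta<\alpha$, and IH applies.

To pass from $\alpha$ to $\alpha+1$, let $\I$ consist of the sets covered by finitely many sets of rank less than $\alpha$. By IH we may take $\theta=e(\alpha)$. We show by induction on $r$ that
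\[Y\subseteq C^1\cup\cdots\cup C^r\text{ with all }\rk C^i\leq\alpha\quad\text{implies}\quad\rk Y<e(\alpha+1).\]
This is clear for $r=0$, so let $r\geq1$. If $a\in C^i$, then $(C^i)_a$ has rank less than $\alpha$ and so lies in $\I$. That is, $C^i$ is disjoint from $R(C^i)$. Consequently $Y\cap R(C^i)$ is covered by the other $r-1$ sets, and its rank $\xi_i$ is less than $e(\alpha+1)$. Lemma \ref{Return}, with $\nu=\omega^{\xi_1}+\cdots+\omega^{\xi_r}$, gives
\[\rk Y<\theta^{3^{\nu+1}}<e(\alpha+1),\]
because $e(\alpha+1)$ is an $\varepsilon$-number above $\theta$ and all the $\xi_i$.
\end{proof}

\section{Further Questions}

Our proof does not lower the bound of \cite{BT}, but it isolates the step that produces $\varepsilon$-numbers. Lemma \ref{Return} costs only a fixed number of exponentiations. In the last proof, however, the bound for $r-1$ colors enters the exponent of the bound for $r$ colors, and $r$ is arbitrary.

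\begin{question}
Can $e(\alpha)$ be replaced in Theorem \ref{Main} by a tower $\omega^{\cdot^{\cdot^{\omega^\alpha}}}$ whose height is finite and independent of $\alpha$?
\end{question}

Some loss is unavoidable, since \cite[Example 3.1]{BT} gives a $2$-coloring of a tree of height $\omega^3$ with no monochromatic tree of height greater than $\omega^2$. The question parallels the problem of the logical strength of Hindman's Theorem, which Blass, Hirst and Simpson \cite{BHS87} placed between $\mathsf{ACA}_0$ and $\mathsf{ACA}_0^+$. Recent progress on that problem, also based on the combinatorics of \cite{Tow12}, is due to Liu and Patey \cite{LP26}.

\begin{thebibliography}{9}

\bibitem{Baum74}
J.~E. Baumgartner, \emph{A short proof of Hindman's theorem}, J. Combin. Theory Ser. A \textbf{17} (1974), 384--386.

\bibitem{BT}
M.~Beiglb\"ock and H.~Towsner, \emph{Transfinite approximation of Hindman's theorem}, Israel J. Math. \textbf{191} (2012), 41--59; arXiv:1001.1175.

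\bibitem{BHS87}
A.~R. Blass, J.~L. Hirst and S.~G. Simpson, \emph{Logical analysis of some theorems of combinatorics and topological dynamics}, in: Logic and Combinatorics, Contemp. Math. \textbf{65}, Amer. Math. Soc., 1987, 125--156.

\bibitem{Hind74}
N.~Hindman, \emph{Finite sums from sequences within cells of a partition of $N$}, J. Combin. Theory Ser. A \textbf{17} (1974), 1--11.

\bibitem{HS12}
N.~Hindman and D.~Strauss, \emph{Algebra in the Stone--\v{C}ech Compactification}, 2nd ed., de Gruyter, 2012.

\bibitem{Hub26}
J.~Hubi\v{c}ka, \emph{A combinatorial proof of Gowers's $\mathrm{FIN}_k$ theorem}, arXiv:2612.25362, 2026.

\bibitem{LP26}
L.~Liu and L.~Patey, \emph{Hindman's theorem does not code $\emptyset^{(\omega)}$ in one application}, arXiv:2607.17666, 2026.

\bibitem{Tow11}
H.~Towsner, \emph{Hindman's theorem: an ultrafilter argument in second order arithmetic}, J. Symbolic Logic \textbf{76} (2011), 353--360.

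\bibitem{Tow12}
H.~Towsner, \emph{A simple proof and some difficult examples for Hindman's theorem}, Notre Dame J. Form. Log. \textbf{53} (2012), 53--65.

\end{thebibliography}

\end{document}
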